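\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Increasing paths in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We label the vertices of a finite graph with independent uniform random variables and ask when a root is joined to a target set by a path with increasing labels. The threshold for this event was known for special families such as trees, hypercubes and certain Cartesian powers. We show that on every graph it lies within a universal constant factor of the best bound that the first moment method can give. If the degrees are at most $d$, the codegrees are $o(d)$ and there are no bottlenecks, then the factor is $1+o(1)$. This extends the $1/e$ law of Roberts and Zhao far beyond trees. It also shows that the threshold for reaching a subset of a level of the oriented hypercube depends only on the size of that subset.
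\end{abstract}

\section{Introduction}
Let $G$ be a finite simple graph, either undirected or acyclically oriented, with a root $o$ and a set of targets $Z\not\ni o$, at least one of which can be reached from $o$. Give the vertices $v\neq o$ independent $U[0,1]$ labels $U_v$. For $\beta\in(0,1]$, let $\Theta(\beta)$ be the probability that some path from $o$ to $Z$ has labels that increase and never exceed $\beta$. This is the \emph{accessibility percolation} of Nowak and Krug \cite{NK}. On the $n$-ary tree of height $h$, Roberts and Zhao \cite{RZ} proved that $\Theta(1)$ passes from $0$ to $1$ as $n/h$ crosses $1/e$, which is where the expected number of increasing paths stops being small. That rule has since been confirmed for hypercubes and refuted for some other product graphs, by arguments tied to the product structure. We give a rule for general graphs.

Martinsson \cite{M1} observed that $\Theta(\beta)=\P(T\leq\beta)$, where $T$ is the smallest sum of labels along a path from $o$ to $Z$. It is enough to consider induced paths from $o$ to $Z$, which we call \emph{routes} and identify with their sets of non-root vertices. A \emph{weighted route} $\Gamma=(\gamma,w)$ is a route $\gamma$ with a function $w:\gamma\to[0,1]$, and $w(\Gamma)$ denotes its total weight. If $\Gamma$ is random and $S$ is a non-empty set of vertices, let $\rho_S\in[0,\infty]$ be the smallest number such that
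\[
 \P(S\subseteq\gamma,\ w|_S\in E)\leq\rho_S\,\mathrm{Leb}(E)\quad\text{for all Borel }E\subseteq[0,1]^S.
\]
We call $\Gamma$ \emph{spread} if $\rho_S\leq1$ for every $S$, and define
\[
 \sigma=\inf\{\E[w(\Gamma)]:\Gamma\text{ is spread}\}.
\]
This is the value of a linear programme. Its dual, given in Proposition \ref{P:first}, shows that $\sigma$ is the best lower bound on $\E[T]$ that can be obtained from expected numbers of partial paths. Our first result says that this bound always has the right order.

\begin{thm}\label{T:all}
For every $G$, $o$ and $Z$ we have $\sigma\leq\E[T]\leq1320\,\sigma$, and for every $\beta\in(0,1]$,
\[
 1-\frac{1320\,\sigma}{\beta}\leq\Theta(\beta)\leq\frac{1320\,\beta}{\sigma}.
\]
\end{thm}

Our main result removes the constant. Consider a sequence of graphs with degrees at most $d\to\infty$. We call it \emph{locally sparse} if any two vertices have $o(d)$ common neighbours, uniformly over pairs. The natural size of a step is then $1/d$. Write $w_\tau(\Gamma)$ for the sum of those weights of $\Gamma$ that exceed $\tau$. We say that there are \emph{no bottlenecks} if spread $\Gamma$ can be chosen so that
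\begin{equation}\label{E:nb}
 \E[w(\Gamma)]\sim\sigma\qquad\text{and}\qquad\lim_{C\to\infty}\limsup_{d\to\infty}\frac{\E[w_{C/d}(\Gamma)]}{\sigma}=0.
\end{equation}

\begin{thm}\label{T:sharp}
For any locally sparse sequence with no bottlenecks and with $d\sigma\to\infty$, we have $T/\sigma\to1$ in $L^1$. In particular, for each $\e>0$,
\[
 \Theta(\beta)\to\begin{cases}0&\text{ if }\beta\leq(1-\e)\sigma,\\ 1&\text{ if }\beta\geq(1+\e)\sigma.\end{cases}
\]
\end{thm}

No symmetry or product structure is assumed, and in undirected graphs paths may step back towards the root. Section \ref{S:explicit} shows that neither local sparsity nor (\ref{E:nb}) can be dropped. One need not solve the linear programme to use the method: any sufficiently diffuse random route gives an upper bound, and the constant in that bound is always $1/e$.

\begin{thm}\label{T:e}
Take a locally sparse sequence, and let $\ell\to\infty$ and $p\asymp1/d$. Suppose that there are a constant $D_0$, a sequence $0\leq R=o(\ell)$ and a random route $\gamma$ with at most $\ell$ steps such that, for all $S$,
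\begin{equation}\label{E:unweighted}
 \P(S\subseteq\gamma)\leq\min\big\{(D_0p)^{|S|},\ e^Rp^{|S|}\big\}.
\end{equation}
Then $T\leq(1+o(1))\ell p/e$ with high probability. If moreover every route has exactly $\ell$ steps and there are at most $e^{o(\ell)}p^{-\ell}$ routes, then $T/(\ell p)\to1/e$ in probability.
\end{thm}

A uniformly chosen branch of the $n$-ary tree satisfies (\ref{E:unweighted}) with $p=1/n$. Hence $T\sim h/(en)$ whenever $n,h\to\infty$, which recovers the transition in \cite{RZ}. The next application has no symmetry to exploit.

\begin{thm}\label{T:cube}
Orient the hypercube $\{0,1\}^n$ away from $o=(0,\ldots,0)$. Fix $c>0$, let $Y$ be any non-empty set of vertices with exactly $m\geq cn$ ones, and let $Z$ consist of the vertices one step before $Y$. Then $T-|Y|^{-1/m}\to0$ in probability as $n\to\infty$.
\end{thm}

\subsection{Biological motivation}
Think of the vertices as genotypes, the edges as mutations and the labels as fitness ranks in the House of Cards model. When selection is strong and mutations are rare, a population moves only to fitter neighbours. Shifting the labels shows that $\Theta(\beta)$ is the probability that $Z$ is accessible from a genotype whose fitness lies at quantile $1-\beta$. See \cite{Kr} for a survey.

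Real genotype spaces are irregular. Some combinations of mutations are lethal, some mutations depend on others, and one phenotype may be realised by many genotypes. Theorems \ref{T:all} and \ref{T:sharp} allow all of these features. Theorem \ref{T:cube} treats the last one: if the genotypes in $Y$ have maximal fitness, then the threshold for reaching one of them without reversions is $\beta=|Y|^{-1/m}$, whether they are clustered or scattered.

\subsection{Other models}
On regular trees, Chen \cite{Ch} refined the window found in \cite{RZ}. First-passage times on more general trees were studied by Lyons and Pemantle \cite{LP} and by Pemantle and Peres \cite{PP}. For a single target in the oriented hypercube, the threshold is due to Hegarty and Martinsson \cite{HM}. With backsteps it was conjectured by Berestycki, Brunet and Shi \cite{BBS} and proved by Martinsson \cite{M1} and Li \cite{Li}. For Cartesian powers, Martinsson \cite{M2} characterised when the count of whole paths gives the first-passage time, and Schmiegelt and Krug \cite{SK} adapted his method to accessibility. Several of these papers describe the critical window, whereas our results concern only the leading order.

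Our method comes from the theory of expectation thresholds, begun by Kahn and Kalai \cite{KK} and Talagrand \cite{Ta}. The closest result is due to Frankston, Kahn, Narayanan and Park \cite{FKNP}, building on \cite{ALWZ}. They showed that if a random set of size at most $\ell$ contains each $S$ with probability at most $p^{|S|}$, then the minimum weight of a set in its support has mean $O(\ell p)$. Theorem \ref{T:all} allows weights on many scales, which is what makes the estimate two-sided, and its proof applies to any family of sets. Park and Pham \cite{PPh} proved a result of this kind for maxima by a different method. Theorems \ref{T:sharp} and \ref{T:e} give the sharp constant for paths.

We borrow repeated fragmentation from \cite{ALWZ,FKNP}, and posterior resampling from Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Counting overlaps by their components appears in Kahn, Narayanan and Park \cite{KNP}. As far as we know, the rank-dependent sprinkling in Proposition \ref{P:repair} and the removal of detours in Lemma \ref{L:tidy} are new.

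\subsection{Notation}
Let $V$ be the set of non-root vertices. Paths follow the orientation if there is one, but degrees, common neighbours and components refer to the underlying undirected graph. For $S\subseteq V$, let $c(S)$ be the number of components of the subgraph induced by $S$. The vertex set of any walk from $o$ to $Z$ contains a route, namely a shortest path from $o$ to $Z$ within that set. We write $\log_+=\max\{\log,0\}$, and use the facts that $(j!)^{1/j}$ is increasing, is at least $j/e$, and is asymptotic to $j/e$.

It is convenient to discretise the weights. For a small $\eta>0$ with $1/\eta$ an integer, put
\[
 \Omega=V\times\{\eta,2\eta,\ldots,1\}.
\]
We call $x=(v,w_x)\in\Omega$ a \emph{point at $v$}. For $S\subseteq\Omega$, let $V(S)$ be its set of vertices, $w(S)$ its total weight, and $c(S)=c(V(S))$. Rounding the weights of $\Gamma$ upwards gives a random set $\Gamma^\eta\subseteq\Omega$ with
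\begin{equation}\label{E:round}
 \P(S\subseteq\Gamma^\eta)\leq\rho_{V(S)}\,\eta^{|S|}\qquad\text{and}\qquad w(\Gamma^\eta)\leq w(\Gamma)+\eta|V|.
\end{equation}
We always let $\eta\to0$ with the graph fixed. A \emph{sprinkling of intensity $s$} contains each point independently with probability $s\eta$.

Finally, if $(Y_v)$ are independent and $\P(Y_v\leq y)\leq y$ for all $y\geq0$, then they can be coupled with the labels so that $U_v\leq Y_v$ for all $v$. In this case we say that $(Y_v)$ \emph{dominates} the labels.

\subsection{Outline of proof}
Section \ref{S:first} contains the lower bounds. For the upper bounds we hide a spread route $A$ in a sprinkling $\Pi$, and draw a second route $B$ from the conditional law of $A$ given $A\cup\Pi$. All of $B$ is supplied by $\Pi$ except the fragment $A\cap B$, which is again spread. Section \ref{S:second} bounds the size of this fragment and iterates until nothing is left. Heavy points are sprinkled only thinly until the fragment has shrunk to their scale. This gives Theorem \ref{T:all} in Section \ref{S:all}.

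To lose only a factor $1+\e$, the first sprinkling must have intensity close to $1$. Its gain of $(1+\e)^{-|A\cap B|}$ cannot pay for all subsets of $A$, but it can pay for those with few components. Many components would force many short detours from $A$ back to itself. Detours between nearby vertices of $A$ are rare by local sparsity. Detours between distant vertices are shortcuts, and we use them up beforehand. The first fragment is then negligible, and Section \ref{S:second} supplies it at negligible cost. This is carried out in Section \ref{S:sharp}, and Section \ref{S:explicit} derives Theorems \ref{T:e} and \ref{T:cube}.

\section{First moment bound}\label{S:first}
Here we identify $\sigma$ as the optimal first moment bound.

\begin{prop}\label{P:first}
We have $\sigma\leq\E[T]$. Moreover,
\begin{equation}\label{E:dual}
 \sigma=\sup_g\bigg\{\min_{(\gamma,w)}\Big(\sum_{v\in\gamma}w_v+\sum_{\emptyset\neq S\subseteq\gamma}g_S(w|_S)\Big)-\sum_{S\neq\emptyset}\E[g_S(U|_S)]\bigg\},
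\end{equation}
where $g$ ranges over families of continuous functions $g_S:[0,1]^S\to[0,\infty)$.
\end{prop}

Each $g$ is a penalty on partial paths, and its price is a first moment. The usual count of whole paths corresponds to taking $g_S(w)=(t-\sum_vw_v)_+$ when $S$ is a route, and $g_S=0$ otherwise.

\begin{proof}
Take a route that attains $T$ and weight it by its own labels. We call this the \emph{geodesic}. The event in the definition of $\rho_S$ implies that $U|_S\in E$, so the geodesic is spread and $\sigma\leq\E[T]$.

For a law $\mu$ on weighted routes, set
\[
 L(\mu,g)=\E_\mu\Big[w(\Gamma)+\sum_{\emptyset\neq S\subseteq\gamma}g_S(w|_S)\Big]-\sum_{S\neq\emptyset}\E[g_S(U|_S)].
\]
Then $\sup_gL(\mu,g)$ equals $\E_\mu[w(\Gamma)]$ if $\mu$ is spread, and is infinite otherwise. Also $\min_\mu L(\mu,g)$ is the expression in braces in (\ref{E:dual}). The function $L$ is affine and continuous in each argument, both arguments range over convex sets, and the set of laws is weakly compact. Under these conditions the minimax theorem \cite{Si} lets us exchange $\min_\mu$ and $\sup_g$.
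\end{proof}

Another first moment calculation shows that a route of small weight is short.

\begin{lem}\label{L:length}
If all degrees are at most $d$ and $\rho_S\leq K$ for every route $S$, then
\[
 \E|\gamma|\leq6d\,\E[w(\Gamma)]+\log K.
\]
\end{lem}

\begin{proof}
There are at most $d^j$ routes with $j$ steps, so $\E[e^{|\gamma|-6dw(\Gamma)}]\leq K\sum_{j\geq1}d^j(e/6d)^j\leq K$. Now apply Jensen's inequality.
\end{proof}

For completeness we include a proof of Martinsson's observation.

\begin{lem}[\cite{M1}]\label{L:fpp}
For $\beta\in(0,1]$ we have $\Theta(\beta)=\P(T\leq\beta)$.
\end{lem}

\begin{proof}
Start from independent uniform labels $X_v$ and set $t(o)=0$. Repeatedly choose the unprocessed vertex $u$ with the smallest assigned value $t(u)$. For each unassigned $v$ that can be reached from $u$ in one step, reveal $X_v$ and set
\[
 U_v=X_v-t(u)\bmod1,\qquad t(v)=t(u)+U_v.
\]
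Since $t(u)$ depends only on labels revealed earlier, the $U_v$ are independent and uniform. The procedure is Dijkstra's algorithm for these weights, so $T=\min_{z\in Z}t(z)$. Ignoring null events, $t(v)=X_v$ if $X_v>t(u)$, and $t(v)>1$ otherwise. By induction, $t(v)<1$ exactly when $v$ ends a path from $o$ along which $X$ increases, and then $t(v)=X_v$.
\end{proof}

\section{Second moment bound}\label{S:second}
The goal of this section is the following estimate, which does not involve the graph.

\begin{prop}\label{P:repair}
Let $D\geq1$ and $30D\eta\leq1$. Let $F$ be a random subset of $\Omega$ with $\P(S\subseteq F)\leq(D\eta)^{|S|}$ for all $S$. Then for every function $\Phi$ from subsets of $V$ to $[0,\infty]$,
\[
 \E\Big[\min_{W\subseteq V}\Big\{\Phi(W)+\sum_{v\in W}U_v\Big\}\Big]\leq\E[\Phi(V(F))]+1320\,D\,\E[w(F)].
\]
\end{prop}

The second moment enters through a logarithmic form of the resampling argument of \cite{MNSZ}.

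\begin{lem}\label{L:resample}
Let $A$ be a random subset of a finite set. Let $\Pi$ be independent of $A$ and contain each element $x$ independently with probability $p_x>0$, and write $p(S)=\prod_{x\in S}p_x$ and $\mu(S)=\P(S\subseteq A)$. Using fresh randomness, draw $B$ from the conditional law of $A$ given $A\cup\Pi$. Then $B$ has the law of $A$, we have $B\setminus A\subseteq\Pi$, and for every real function $\phi$,
\[
 \E[\phi(A\cap B)]\leq\E\bigg[\log\sum_{S\subseteq A}e^{\phi(S)}\frac{\mu(S)}{p(S)}\bigg].
\]
\end{lem}

\begin{proof}
The first two claims are immediate. Put $H=A\cup\Pi$ and $Q(h)=\sum_{a\subseteq h}\P(A=a)/p(a)$. For $a\subseteq h$ we have $\P(a\cup\Pi=h)=\P(\Pi=h)/p(a)$. Hence $\P(H=h)=\P(\Pi=h)Q(h)$, and
\[
 \P(B=b\mid A,\Pi)=\frac{\P(A=b)}{p(b)Q(H)}\qquad\text{for }b\subseteq H.
\]
Since $\P(b\subseteq a\cup\Pi)=p(b\setminus a)$, it follows that
\[
 \E\big[Q(H)e^{\phi(A\cap B)}\,\big|\,A=a\big]=\sum_b\P(A=b)\frac{e^{\phi(a\cap b)}}{p(a\cap b)}\leq\sum_{S\subseteq a}e^{\phi(S)}\frac{\mu(S)}{p(S)}.
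\]
Take logarithms, apply Jensen's inequality and average over $a$. This proves the claim with an extra term $\E[\log Q(H)]$ on the left. That term is non-negative, because $\E[1/Q(H)]\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:repair}]
Let $a_x=\P(x\in F)$ and discard the points with $a_x=0$. If none remain, there is nothing to prove. List the others in order of decreasing weight, and let $b_x$ be the sum of $a_{x'}$ over the points up to and including $x$. Put $N_r=2^{-r}\E|F|$. The intervals $(b_x-a_x,b_x]$ partition $(0,N_0]$. Let $\omega$ be the non-increasing function equal to $w_x$ on the interval belonging to $x$, so that $\int_0^{N_0}\omega=\E[w(F)]$.

For $r\geq0$ define
\[
 t_{x,r}=b_x/N_r,\qquad p_{x,r}=30D\eta\min\{1,t_{x,r}\},\qquad q_{x,r}=165Dw_x\max\{1,t_{x,r}\}^{1/2}.
\]
Let $\Pi_r$ contain each $x$ with probability $p_{x,r}$, all of these choices being independent of each other and of $F$. We regard $q_{x,r}$ as the price of using $x\in\Pi_r$. Let $Y_r(v)$ be the lowest price of a point at $v$ in $\Pi_0,\ldots,\Pi_{r-1}$, infinite if there is none, and let $Y(v)=\inf_rY_r(v)$.

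We first check that $(Y(v))$ dominates the labels. For fixed $x$ the numbers $t_{x,r}$ double with $r$. Those that are at most $1$ therefore have sum at most $2$, and at most one lies in each interval $(2^j,2^{j+1}]$. At most $z/\eta$ points at $v$ have weight at most $z$. So the sum of $p_{x,r}$ over the pairs with $x$ at $v$ and $q_{x,r}\leq y$ is at most
\[
 \frac{30y}{165}\Big(2+\sum_{j\geq0}2^{-j/2}\Big)\leq y,
\]
as required.

Set $F_0=F$. Having defined $F_r$, work conditionally on $\Pi_0,\ldots,\Pi_{r-1}$ and apply Lemma \ref{L:resample} to $F_r$ and $\Pi_r$. Call the resampled set $B_r$, and put $F_{r+1}=F_r\cap B_r$. Since $F_r\subseteq F$ and $F$ is independent of the $\Pi_j$, the conditional probability that $S\subseteq F_r$ is at most $(D\eta)^{|S|}$. Take
\[
 \phi(S)=\sum_{x\in S}\log\frac{p_{x,r}}{D\eta}=|S|\log30-\sum_{x\in S}\log_+\frac{N_r}{b_x}.
\]
Every term of the sum in the lemma is then at most $1$. Averaging over the conditioning gives
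\begin{align*}
 \log30\cdot\E|F_{r+1}|&\leq\log2\cdot\E|F_r|+\sum_xa_x\log_+\frac{N_r}{b_x}\\
 &\leq\log2\cdot\E|F_r|+\int_0^{N_r}\log\frac{N_r}b\,db=\log2\cdot\E|F_r|+N_r.
\end{align*}
As $\log30>2(1+\log2)$, induction gives $\E|F_r|\leq N_r$. In particular $F_r$ is almost surely empty for large $r$.

Next we bound the total price. Let $P_r$ be the sum of $q_{x,r}$ over $x\in B_r\setminus F_{r+1}$; these points all belong to $\Pi_r$. Since $B_r$ has the law of $F_r$,
\begin{equation}\label{E:price}
 \frac{\E[P_r]}{165D}\leq\E[w(F_r)]-\E[w(F_{r+1})]+N_r^{1/2}\max_{x:\,b_x>N_r}w_xb_x^{1/2},
\end{equation}
where an empty maximum is zero. If $b_x>N_r$, then $\int_{N_r/4}^{b_x}b^{-1/2}\,db\geq b_x^{1/2}$, and $\omega\geq w_x$ on this range. The last terms in (\ref{E:price}) therefore sum over $r$ to at most
\[
 \int_0^{N_0}\omega(b)\,b^{-1/2}\sum_{r:\,N_r\leq4b}N_r^{1/2}\,db\leq7\,\E[w(F)].
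\]
The other terms telescope, so $\sum_r\E[P_r]\leq1320D\,\E[w(F)]$.

To finish, define for $S\subseteq\Omega$
\[
 \Phi_r(S)=\min_{W\subseteq V}\Big\{\Phi(W)+\sum_{v\in W\setminus V(S)}Y_r(v)\Big\}.
\]
Then $\Phi_0(F_0)\leq\Phi(V(F))$ and $\Phi_{r+1}(F_{r+1})\leq\Phi_r(B_r)+P_r$. The function $\Phi_r$ is determined by $\Pi_0,\ldots,\Pi_{r-1}$, and given these sets $B_r$ and $F_r$ have the same law. Thus for every $r$,
\[
 \E[\Phi_r(F_r)]\leq\E[\Phi(V(F))]+1320D\,\E[w(F)].
\]
Once $F_r$ is empty, $\Phi_r(F_r)\geq\min_W\{\Phi(W)+\sum_{v\in W}Y(v)\}$. Fatou's lemma and domination complete the proof.
\end{proof}

\section{Proof of Theorem \ref{T:all}}\label{S:all}
Let $D\geq1$, and let $\Gamma$ be a random weighted route with $\rho_S\leq D^{|S|}$ for all $S$. Apply Proposition \ref{P:repair} to $F=\Gamma^\eta$, with $\Phi$ equal to $0$ on routes and $\infty$ elsewhere. Using (\ref{E:round}) and letting $\eta\to0$, we obtain
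\begin{equation}\label{E:crude}
 \E[T]\leq1320\,D\,\E[w(\Gamma)].
\end{equation}
With $D=1$ this gives $\E[T]\leq1320\sigma$, and Proposition \ref{P:first} gives $\sigma\leq\E[T]$. The lower bound on $\Theta(\beta)$ follows from Lemma \ref{L:fpp} and Markov's inequality.

For the upper bound, suppose that $\Theta(\beta)>0$ and condition the geodesic on $T\leq\beta$. The result has weight at most $\beta$ and satisfies $\rho_S\leq1/\Theta(\beta)$. By (\ref{E:crude}), $\sigma\leq\E[T]\leq1320\beta/\Theta(\beta)$. \qed

\section{Extension to the sharp constant: proof of Theorem \ref{T:sharp}}\label{S:sharp}
We prove a non-asymptotic statement, which tolerates some failure of the spread condition.

\begin{prop}\label{P:sharp}
For all $\e\in(0,1/5)$ and $C,D\geq1$ there are $\delta>0$ and $M<\infty$ with the following property. Suppose that $d\geq1/\delta$, that all degrees are at most $d$, and that any two vertices have at most $\delta d$ common neighbours. Let $\Gamma$ be a random weighted route with $w(\Gamma)\leq t$ almost surely, and suppose that for some $R\geq0$ and all $S$,
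\begin{equation}\label{E:hyp}
 \rho_S\leq\min\big\{D^{|S|},\ e^RD^{c(S)}\big\}.
\end{equation}
Then
\[
 \E\big[(T-(1+4\e)t)_+\big]\leq\e t+\frac{2640D}{\e}\,\E[w_{C/d}(\Gamma)]+\frac{M(R+1)}d.
\]
\end{prop}

Fix an integer $k\geq1$ and a number $\Lambda\geq1$. Call a point \emph{light} if its weight is at most $\Lambda/d$. Given a sprinkling $\Pi$, call a vertex \emph{open} if $\Pi$ contains a light point at that vertex. A \emph{detour} of a route is a path from one of its non-root vertices to another that has between $1$ and $k$ interior vertices, all of them open. For a weighted route $A\subseteq\Omega$, let $N(A,\Pi)$ be the number of its vertices at which a detour starts.

\begin{lem}\label{L:tidy}
For all $k$, $\Lambda$ and $\xi,\theta\in(0,1)$ there are $\delta>0$ and $m<\infty$ such that the following holds for graphs as in Proposition \ref{P:sharp}. Let $A_0\subseteq\Omega$ be a random weighted route, and put $\bar\ell=\E|A_0|$. Then there is a random weighted route $A\subseteq A_0\cup\Pi'$, where $\Pi'$ is a sprinkling of intensity at most $\theta$ independent of $A_0$, such that
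\begin{enumerate}
\item[(i)] $|A|\leq|A_0|$, the points of $A\setminus A_0$ are light, and $\E[w(A\setminus A_0)]\leq\xi\bar\ell/d$;
\item[(ii)] $\E[N(A,\Pi)]\leq\xi\bar\ell+m$ for any independent sprinkling $\Pi$ of intensity at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
By monotonicity we may assume that $\Pi$ has intensity $2$. Put $r=\lceil108/\xi\rceil$ and choose an integer
\[
 m\geq\max\big\{3(2r/\theta)^k/\xi,\ 2(k+1),\ 2k\Lambda/\xi\big\}.
\]
Vertices are open independently, with probability $\pi\leq2\Lambda/d$ at intensity $2$, and with some probability $\pi'\leq\pi$ at intensity $\theta/r$. By concavity, $\pi'\geq\theta\pi/2r$.

Call two distinct vertices \emph{linked} if one of them is open, or if they are joined in the undirected graph by a path with between $1$ and $2k$ interior vertices, all open. There are at most $d^{j-1}\cdot\delta d$ paths with $j$ interior vertices between two given vertices. So at either intensity they are linked with probability at most
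\[
 \delta'=\delta\big(4\Lambda+2k(2\Lambda)^{2k}\big).
\]
Choose $\delta$ so that $\delta'\leq\min\{m^{-2},\xi/6m\}$.

Fix a route $o,v_1,\ldots,v_\ell$. Call a detour from $v_i$ to $v_{i'}$ \emph{long} if $|i-i'|>m$. The probability that a detour which is not long starts at $v_i$ is at most $2m\delta'\leq\xi/3$. Let $E_i$ be the event that a long detour starts at $v_i$, and let $a_i$ and $a_i'$ be its probabilities at intensities $2$ and $\theta/r$. A detour needs at most $k$ open vertices, so thinning gives $a_i'\geq(\theta/2r)^ka_i$. Split the indices into consecutive blocks of size $m$, leaving fewer than $m$ over. Call a block $J$ \emph{crowded} if $\sum_{i\in J}a_i\geq\xi m/3$. Then at intensity $2$ the expected number of vertices at which a detour starts is at most
\begin{equation}\label{E:crowd}
 2\xi\ell/3+m\cdot\#\{\text{crowded blocks}\}+m.
\end{equation}

We now show that crowded blocks allow the route to be shortened at intensity $\theta/r$. Let $J$ be crowded, so that $a:=\sum_{i\in J}a_i'\geq1$. If $E_i$ and $E_j$ both occur with $i\neq j$, then either they are witnessed by disjoint sets of open vertices, or $v_i$ and $v_j$ are linked. By the van den Berg--Kesten inequality \cite{BK}, the probability that two increasing events have disjoint witnesses is at most the product of their probabilities. Hence $\P(E_i\cap E_j)\leq a_i'a_j'+\delta'$, and the second moment method gives
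\[
 \P\Big(\bigcup_{i\in J}E_i\Big)\geq\frac{a^2}{a+a^2+m^2\delta'}\geq\frac13.
\]
Call $J$ \emph{successful} if this union occurs, and then choose one long detour starting in $J$. Each chosen detour spans an interval of indices, of some length $L>m$. Select pairwise disjoint intervals greedily, longest first. Every successful block lies within distance $2L$ of a selected interval of some length $L$, and at most $6L$ indices are that close to the interval. The selected lengths therefore sum to at least $m/6$ times the number of successful blocks.

Replace each selected stretch of the route by its detour, giving the new vertices their light points. This produces a walk from $o$ to $Z$: in an undirected graph we may reverse a detour, and in an acyclic one every detour goes forwards. Extract a route from the walk. Each replacement saves at least $L-1-k\geq L/2$ steps, so the expected saving is at least $m/36$ times the number of crowded blocks.

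Apply this operation $r$ times to $A_0$, with independent sprinklings of intensity $\theta/r$, to obtain $A_1,\ldots,A_r$. Let $\Pi'$ be the union of these sprinklings. Some $j<r$ satisfies $\E|A_j|-\E|A_{j+1}|\leq\bar\ell/r$, and we take $A=A_j$. Then
\[
 m\,\E[\#\{\text{crowded blocks of }A\}]\leq36\bar\ell/r\leq\xi\bar\ell/3,
\]
so (\ref{E:crowd}) gives (ii). Each replacement saves at least $m/2$ steps and adds weight at most $k\Lambda/d$. The total added weight is thus at most $2k\Lambda|A_0|/(md)\leq\xi|A_0|/d$, which gives (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
We first fix the constants. Choose $\zeta\in(0,1)$ so that
\begin{equation}\label{E:zeta}
 12\zeta+\frac{2640D}{\e}(2C+6)\zeta\leq\e.
\end{equation}
Choose $\kappa\in(0,1)$ with $12\kappa\leq\zeta\log(1+\e)$, and put $\lambda=\log(D/\kappa^2)$. Then choose $\xi\leq\zeta$, $k$ and $\Lambda$ so that
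\begin{equation}\label{E:consts}
 6\kappa+\lambda\Big(6\xi+\frac6k+\frac2\Lambda\Big)\leq\zeta\log(1+\e).
\end{equation}
Take $\delta$ and $m$ from Lemma \ref{L:tidy} with $\theta=\e/D$. Below, $M_1$ and $M_2$ depend only on $\e$, $C$ and $D$. We assume that $\eta\leq\min\{t/|V|,\,C/d,\,1/(60D)\}$.

Apply Lemma \ref{L:tidy} to $A_0=\Gamma^\eta$. A route has one component, so Lemma \ref{L:length} gives
\begin{equation}\label{E:ell}
 \bar\ell\leq6dt+R+\log D.
\end{equation}
Let $\mu(S)=\P(S\subseteq A)$. Since $A\subseteq A_0\cup\Pi'$,
\[
 \mu(S)\leq\sum_{S'\subseteq S}\P(S'\subseteq A_0)(\theta\eta)^{|S\setminus S'|}.
\]
If $\mu(S)>0$, then $V(S)$ induces a disjoint union of paths, so $c(S')\leq c(S)+|S\setminus S'|$. By (\ref{E:round}) and (\ref{E:hyp}) we deduce that
\begin{equation}\label{E:mu}
 \mu(S)\leq(2D\eta)^{|S|}\qquad\text{and}\qquad\mu(S)\leq e^RD^{c(S)}\big((1+\e)\eta\big)^{|S|}.
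\end{equation}

Let $\Pi$ be an independent sprinkling of intensity $(1+\e)^2\leq2$. Draw $B$ as in Lemma \ref{L:resample} and put $F=A\cap B$. We show that $F$ is small. Take $\phi(S)=|S|\log(1+\e)-\lambda c(S)$ in that lemma. Exactly $\binom{|A|+1}{2c}$ subsets of $A$ have $c$ components, so by (\ref{E:mu}) the sum in the lemma is at most
\[
 e^R\sum_{S\subseteq A}\kappa^{2c(S)}\leq e^R(1+\kappa)^{|A|+1}.
\]
Therefore
\begin{equation}\label{E:frag}
 \log(1+\e)\,\E|F|\leq\lambda\,\E[c(F)]+R+\kappa(\bar\ell+1).
\end{equation}
Since $B$ is induced, the components of $F$ are runs of consecutive points of $B$. Successive runs are separated by non-empty gaps whose points lie in $B\setminus A\subseteq\Pi$. A gap has more than $k$ points, or contains a point that is not light, or forms a detour of $A$. Distinct gaps start from distinct vertices. Recall that $B$ has the law of $A$, and that the points of $A$ that are not light belong to $A_0$, which has weight at most $2t$. Hence
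\[
 \E[c(F)]\leq1+\frac{\bar\ell}k+\frac{2dt}{\Lambda}+\xi\bar\ell+m.
\]
Combining this with (\ref{E:consts}), (\ref{E:ell}), (\ref{E:frag}) and Lemma \ref{L:tidy}(i), we obtain
\begin{equation}\label{E:small}
 \E|F|\leq\zeta dt+M_1(R+1),\qquad\E[w(A\setminus A_0)]\leq6\zeta t+\frac{M_1(R+1)}d.
\end{equation}
A point of $A_0$ with weight above $2C/d$ had weight above $C/d$ before rounding. So
\begin{equation}\label{E:weight}
 w(F)\leq\frac{2C}d|F|+w_{C/d}(\Gamma)+\eta|V|+w(A\setminus A_0).
\end{equation}

It remains to pay for $F$. Put $Y(v)=(1+4\e)\min\{w:(v,w)\in\Pi\}$, with $\min\emptyset=\infty$. As $\e<1/5$,
\[
 \P(Y(v)\leq y)\leq\frac{(1+\e)^2y}{1+4\e}\leq(1-\e)y.
\]
Let $(U_v')$ be fresh independent $U[0,1]$ variables. Then the variables $\min\{Y(v),U_v'/\e\}$ dominate the labels. Define
\[
 \Phi(W)=\e\Big(\min_\gamma\sum_{v\in\gamma\setminus W}Y(v)-(1+4\e)t\Big)_+,
\]
where the minimum is over routes. By domination,
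\[
 \e\,\E\big[(T-(1+4\e)t)_+\big]\leq\E\Big[\min_W\Big\{\Phi(W)+\sum_{v\in W}U_v'\Big\}\Big].
\]
Now condition on $\Pi$, which determines $\Phi$. Since $F\subseteq A$ and $A$ is independent of $\Pi$, the first bound in (\ref{E:mu}) lets us apply Proposition \ref{P:repair} with $2D$ in place of $D$. Also $B$ is a route with $B\setminus F\subseteq\Pi$, so $\Phi(V(F))\leq2\e(w(B)-t)_+$. Using once more that $B$ has the law of $A$, we get
\[
 \E\big[(T-(1+4\e)t)_+\big]\leq2\,\E[w(A\setminus A_0)]+2\eta|V|+\frac{2640D}{\e}\,\E[w(F)].
\]
Insert (\ref{E:small}) and (\ref{E:weight}), and let $\eta\to0$. By (\ref{E:zeta}) the terms proportional to $t$ total at most $\e t$. Apart from the term involving $w_{C/d}(\Gamma)$, what remains is at most $M_2(R+1)/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Take $\Gamma$ as in (\ref{E:nb}), fix $\e\in(0,1/5)$, and put $t=(1+\e)\E[w(\Gamma)]$ and $D=2/\e$. By Markov's inequality, $\P(w(\Gamma)\leq t)\geq1/D$. Conditioning on this event gives a weighted route that satisfies (\ref{E:hyp}) with $R=0$, and multiplies $\E[w_{C/d}(\Gamma)]$ by at most $D$. Choose $C$ so that
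\[
 \limsup_{d\to\infty}\frac{\E[w_{C/d}(\Gamma)]}{\sigma}\leq\frac{\e^2}{2640D^2}.
\]
Since $d\sigma\to\infty$, Proposition \ref{P:sharp} gives
\[
 \limsup_{d\to\infty}\frac{\E[(T-\sigma)_+]}{\sigma}\leq(1+4\e)(1+\e)-1+\e(1+\e)+\e\leq8\e.
\]
As $\E[T]\geq\sigma$, we have $\E|T-\sigma|\leq2\,\E[(T-\sigma)_+]$. Letting $\e\to0$ proves convergence in $L^1$, and Lemma \ref{L:fpp} gives the statement about $\Theta$.
\end{proof}

\section{Explicit thresholds: proofs of Theorems \ref{T:e} and \ref{T:cube}}\label{S:explicit}
The constant $1/e$ comes from the volume of a simplex.

\begin{proof}[Proof of Theorem \ref{T:e}]
Fix an integer $b$ and put $\tau=p(b!)^{1/b}/b$, so that $p/e\leq\tau\leq p$. Split $\gamma$ into consecutive blocks of $b$ vertices, the last possibly incomplete. Independently for each block, choose weights uniformly from the simplex $\{w\in[0,\infty)^b:\sum_iw_i\leq b\tau\}$, discarding any unused coordinates. The resulting $\Gamma$ has total weight at most $t=(\ell+b)\tau$, and each of its weights is at most $C/d$ for some constant $C$.

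The $b$ weights of a block have joint density $b!/(b\tau)^b=p^{-b}$. Any $j$ of them have joint density at most
\[
 \frac{b!}{(b-j)!\,(b\tau)^j}\leq\tau^{-j}\leq(e/p)^j.
\]
If $S\subseteq\gamma$, then all but at most $2b\,c(S)$ vertices of $S$ lie in complete blocks contained in $S$. So (\ref{E:unweighted}) implies (\ref{E:hyp}) with $D=\max\{eD_0,e^{2b}\}$. We have $(R+1)/d=o(\ell p)$, and Proposition \ref{P:sharp} applies for every $\e$. Hence $\E[(T-\ell\tau)_+]=o(\ell p)$. Letting $b\to\infty$ gives $\E[(T-\ell p/e)_+]=o(\ell p)$, which proves the first claim.

Under the additional assumptions, a union bound gives
\[
 \P(T\leq s)\leq e^{o(\ell)}p^{-\ell}\frac{s^\ell}{\ell!}\leq e^{o(\ell)}\Big(\frac{es}{\ell p}\Big)^\ell,
\]
which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cube}]
Identify vertices with subsets of $\{1,\ldots,n\}$. The degrees are $n$ and the codegrees are at most $2$. Put $p=(m!\,|Y|)^{-1/m}$, and note that $p\asymp1/n$ because $1\leq|Y|\leq2^n$. Every route has $\ell=m-1$ steps, there are at most $p^{-m}$ routes, and $\ell p/e\sim|Y|^{-1/m}$. It therefore suffices to verify (\ref{E:unweighted}).

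Let $(x_1,\ldots,x_m)$ be a uniformly random ordering of a uniformly random member of $Y$. Its prefixes of lengths $1,\ldots,m-1$ form a route $\gamma$. Let $L_u$ be the logarithm of the number of possible completions of $(x_1,\ldots,x_u)$. Then $L_0=-m\log p$, and the prefix has probability $e^{L_u-L_0}$.

Given this prefix, the completion is uniform and has entropy $L_u$. Its $m-u$ entries are exchangeable, and each has entropy $\E[L_u-L_{u+1}\mid x_1,\ldots,x_u]$. Subadditivity of entropy shows that $L_u/(m-u)$ is a supermartingale for $u<m$. Since $x_{u+1}$ takes at most $n$ values, the conditional probability that $L_u-L_{u+1}>\log n+s$ is at most $e^{-s}$. So the conditional variance of $L_{u+1}$ is at most $(2+\log n)^2$. Up to time $m-\lceil\sqrt m\rceil$, the martingale part of $L_u/(m-u)$ thus has variance at most $2(2+\log n)^2/\sqrt m$. After that time, $L_u\leq\sqrt m\log n$. By Kolmogorov's maximal inequality, the event
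\[
 \mathcal G=\big\{e^{L_u-L_0}\leq e^{R_0}p^u\text{ for all }u\leq m\big\},\qquad R_0=2(2+\log n)m^{3/4},
\]
has probability at least $1/2$.

Let $S$ be a chain of $j$ non-empty sets, the largest of size $u\leq m-1$. No other kind of set can lie in a route. Since $a!\,b!\leq(a+b-1)!$ for $a,b\geq1$, at most $(u-j+1)!$ orderings of the largest set pass through the whole chain. Conditioning on the member of $Y$, we get
\[
 \P(S\subseteq\gamma\mid\mathcal G)\leq\frac{2(u-j+1)!\,(m-u)!}{m!}\leq\frac{2(m-j)!}{m!}\leq\Big(\frac{2e}m\Big)^j.
\]
Also $g!\,p^g\leq1$ for $g\leq m$, so the definition of $\mathcal G$ gives
\[
 \P(S\subseteq\gamma\mid\mathcal G)\leq2(u-j+1)!\,e^{R_0}p^u\leq2me^{R_0}p^j.
\]
Hence $\gamma$ conditioned on $\mathcal G$ satisfies (\ref{E:unweighted}).
\end{proof}

We end by showing that both structural hypotheses in Theorem \ref{T:sharp} are needed. Take $h$ layers of $n$ vertices, with $h,n\to\infty$. Join the root to the first layer, join consecutive layers completely, and let $Z$ be the last layer. A route has one vertex in each layer, so $\E[T]=h/(n+1)$. On a spread route, the weight used in a given layer has density at most $n$, and so has mean at least $1/(2n)$. Choosing a uniform vertex in each layer, with an independent $U[0,1/n]$ weight, attains this bound. Thus $\sigma=h/(2n)$ and $\E[T]/\sigma\to2$.

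With $d=2n$ these graphs have no bottlenecks but are not locally sparse. If we attach pendant vertices to raise the degrees to $d=n^2$, they become locally sparse, but (\ref{E:nb}) fails. The example also shows that the constant $1320$ in the bound $\E[T]\leq1320\sigma$ cannot be reduced below $2$. We do not know whether $2$ is the optimal value.

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BBS} J.~Berestycki, \'E.~Brunet and Z.~Shi. Accessibility percolation with backsteps. \emph{ALEA} 14 (2017), 45--62.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{Ch} X.~Chen. Increasing paths on $N$-ary trees. arXiv:1403.0843.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194 (2021), 475--495.

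\bibitem{HM} P.~Hegarty and A.~Martinsson. On the existence of accessible paths in various models of fitness landscapes. \emph{Ann. Appl. Probab.} 24 (2014), 1375--1395.

\bibitem{KK} J.~Kahn and G.~Kalai. Thresholds and expectation thresholds. \emph{Combin. Probab. Comput.} 16 (2007), 495--502.

\bibitem{KNP} J.~Kahn, B.~Narayanan and J.~Park. The threshold for the square of a Hamilton cycle. \emph{Proc. Amer. Math. Soc.} 149 (2021), 3201--3208.

\bibitem{Kr} J.~Krug. Accessibility percolation in random fitness landscapes. arXiv:1903.11913.

\bibitem{Li} L.~Li. Phase transition for accessibility percolation on hypercubes. \emph{J. Theoret. Probab.} 31 (2018), 2072--2111.

\bibitem{LP} R.~Lyons and R.~Pemantle. Random walk in a random environment and first-passage percolation on trees. \emph{Ann. Probab.} 20 (1992), 125--136.

\bibitem{M1} A.~Martinsson. Accessibility percolation and first-passage site percolation on the unoriented binary hypercube. arXiv:1501.02206.

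\bibitem{M2} A.~Martinsson. First-passage percolation on Cartesian power graphs. \emph{Ann. Probab.} 46 (2018), 1004--1041.

\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik. A second moment proof of the spread lemma. arXiv:2209.11347.

\bibitem{NK} S.~Nowak and J.~Krug. Accessibility percolation on $n$-trees. \emph{Europhys. Lett.} 101 (2013), 66004.

\bibitem{PPh} J.~Park and H.~T.~Pham. On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. \emph{Ann. of Math.} 199 (2024), 1293--1321.

\bibitem{PP} R.~Pemantle and Y.~Peres. Domination between trees and application to an explosion problem. \emph{Ann. Probab.} 22 (1994), 180--194.

\bibitem{RZ} M.~I.~Roberts and L.~Z.~Zhao. Increasing paths in regular trees. \emph{Electron. Commun. Probab.} 18 (2013), no.~87.

\bibitem{SK} B.~Schmiegelt and J.~Krug. Accessibility percolation on Cartesian power graphs. \emph{J. Math. Biol.} 86 (2023), article 46.

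\bibitem{Si} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.} 8 (1958), 171--176.

\bibitem{Ta} M.~Talagrand. Are many small sets explicitly small? \emph{Proceedings of the 42nd ACM Symposium on Theory of Computing} (2010), 13--36.

\end{thebibliography}

\end{document}
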